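\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bool}{Bool}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ring}{\mathsf{ring}}
\newcommand{\met}{\mathsf{met}}
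\newcommand{\lat}{\mathsf{lat}}
\newcommand{\DLat}{\mathbf{DLat}}
\newcommand{\MLat}{\mathbf{MLat}}
\newcommand{\CRing}{\mathbf{CRing}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tends}{\rightsquigarrow}

\title[A Constructive Hochster Theorem]{A Constructive Hochster Theorem\\ via Metric Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hochster's theorem says that every spectral space is the prime spectrum of a commutative ring or, in point-free terms, that every distributive lattice is a Zariski lattice. Banaschewski removed the axiom of choice from the proof, but not the law of the excluded middle.

We determine the constructive content of the theorem. A distributive lattice is a Zariski lattice if and only if it is generated by the values of a lattice-valued ultrametric, and the ring depends functorially on the ultrametric. This covers lattices with decidable equality, countable lattices, and co-Heyting algebras. The unrestricted theorem is equivalent to the statement that every set is an image of a set with decidable equality. It is therefore not constructively provable, and it holds in a Grothendieck topos precisely when the topos is locally decidable.

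In positive characteristic, a variant of the functor sends every going-down morphism to a flat homomorphism. Classically, it follows that a spectral map is the spectrum of a flat ring homomorphism if and only if it satisfies going-down.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Introduction}

\emph{Hochster's theorem}~\cite{Hoc69} identifies the prime spectra of commutative rings with the spectral spaces. By \emph{Stone duality}, a spectral space is determined by its distributive lattice of compact open subsets. For $\Spec A$, Joyal~\cite{Joy75} described this lattice without reference to prime ideals: it is the \emph{Zariski lattice} $\Zar(A)$ of radicals of finitely generated ideals. The point-free form of the theorem therefore reads:
\[
\tag{H}
\text{every distributive lattice is the Zariski lattice of a commutative ring.}
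\]

Banaschewski~\cite{Ban96} proved (H) in Zermelo--Fraenkel set theory without choice. (He also cites an unpublished draft by Vermeulen on a localic proof, which we have not seen.) Shorter classical proofs of Hochster's theorem were given by Ershov~\cite{Ers05} and recently by Schr\"oer~\cite{Sch26}. To our knowledge it has remained open whether (H) is constructively valid. The Zariski lattice is a basic tool of constructive algebra, but (H) is quoted there with only a non-constructive proof~\cite[\S 4.1]{CLQ23}.

In this work we settle the question. We characterise Zariski lattices constructively, in purely lattice-theoretic terms (Theorem~\ref{thm:characterisation}). From this we deduce that (H) is \emph{equivalent} to the principle that every set is an image of a set with decidable equality (Theorem~\ref{thm:strength}). That principle is unprovable, and even the lattice of truth values can fail to be a Zariski lattice (Counterexample~\ref{cex:omega}). The construction also gives a topological characterisation of flat morphisms of affine schemes, which appears to be new in classical mathematics too (Corollary~\ref{cor:flat classical}).

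Unless a statement is marked as classical, we use neither excluded middle nor choice. The arguments can be read in intuitionistic set theory IZF, or in any topos with a natural numbers object. We now describe them in more detail.

\medskip
The classical proofs attach an indeterminate $t_a$ to each element $a$ of the lattice and pass to fields of rational functions. If equality in the lattice is not decidable, we cannot tell whether $t_a-t_b$ is zero or should be inverted. In a ring, on the other hand, the extent to which two elements differ is recorded by the Zariski lattice itself, as the open set $D(a-b)$. We axiomatise this. A \emph{metric lattice} $(S,L,\delta)$ consists of a set $S$, a distributive lattice $L$, and a function $\delta\colon S\times S\to L$ such that (Definition~\ref{def:metric}):
\begin{enumerate}[label=(M\arabic*)]
\item $\delta(s,s)=\bot$; \hfill ($a-a$ vanishes everywhere)
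\item $\delta(s,t)=\delta(t,s)$; \hfill ($a-b$ and $b-a$ have the same zeros)
\item $\delta(s,u)\leq\delta(s,t)\vee\delta(t,u)$; \hfill ($a-c=(a-b)+(b-c)$)
\item the values of $\delta$ generate $L$. \hfill (the sets $D(a-0)$ form a basis)
\end{enumerate}
Every ring $A$ gives a metric lattice $\met(A)$. Our main construction is a functor $\ring$ in the other direction, such that both triangles below commute up to natural isomorphism (Theorem~\ref{thm:functor}):
\[
\begin{tikzcd}[column sep=3em,row sep=3em]
\CRing \arrow[rr,shift left,"\met"] \arrow[dr,"\Zar"'] &&
\MLat \arrow[ll,shift left,"\ring"] \arrow[dl,"\lat"] \\
& \DLat &
\end{tikzcd}
\]
Here $\lat$ remembers only the lattice. Hochster showed that $\Spec$ can be inverted functorially on certain subcategories, such as that of surjective spectral maps, but not on all spectral maps. The diagram gives an exact criterion: a functor into distributive lattices lifts to rings if and only if it lifts to metric lattices.

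Like Ershov and Schr\"oer, we obtain the ring as a filtered colimit of rings with finite spectrum, whose elements are families of rational functions glued along valuations. Their valuations measure the order of vanishing along coordinate subspaces $t_a=0$, and their finite construction is functorial for surjections of spaces. We use the diagonals $t_i=t_j$ instead. The points of our finite spaces are then \emph{partitions} of the set of variables, and the construction becomes functorial for maps that identify variables. This removes the need to decide equality.

Lastly, we turn to morphisms. Flat homomorphisms satisfy going-down, and we prove that there is no other topological restriction on them. For a perfect variant of $\ring$ in characteristic $p$, a morphism of metric lattices is sent to a flat homomorphism exactly when it is going-down (Theorem~\ref{thm:flat}). The analogous statement for integral homomorphisms, with going-up and incomparability, is false (Counterexample~\ref{cex:integral}).

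\bigskip
\noindent\emph{Overview.} Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:metric} introduces metric lattices. Section~\ref{sec:arrangements} builds the rings with finite spectrum, which Section~\ref{sec:functor} assembles into the functor $\ring$. Section~\ref{sec:strength} determines the logical strength of (H), and Section~\ref{sec:flat} treats flatness. Section~\ref{sec:conclusion} lists some remaining questions.

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Preliminaries}
\label{sec:prelim}
Our reference for constructive algebra is~\cite{LQ15}. For the classical theory of spectral spaces see~\cite{DST19,Joh82}.

\subsection{Sets and fields}
A set is \emph{discrete} if its equality is decidable, and \emph{discretely covered} if it is the image of a discrete set. Subsets and binary coproducts of discrete sets are discrete, as is the set of finite lists over a discrete set. A set is \emph{finite} if it is in bijection with some $[n]=\{1,\dots,n\}$, where $n\geq 0$. Subsets of the finite sets in Sections~\ref{sec:arrangements}, \ref{sec:functor} and~\ref{sec:flat} are always understood to have decidable membership. Making finitely many choices requires no choice principle.

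Rings are commutative and unital, and form the category $\CRing$. A \emph{discrete field} is a non-trivial ring in which each element is zero or invertible. Over a discrete field $K$, Gaussian elimination provides every finitely generated subspace of $K^r$ with a basis, a complement and a membership test, and shows that it is determined by its annihilator. All subspaces below are finitely generated.

\subsection{Lattice theory}
Distributive lattices are bounded, and their morphisms preserve finite meets and finite joins. They form the category $\DLat$. For a finite poset $X$ we write $\Up(X)$ for the lattice of its upper sets.

Every distributive lattice $L$ embeds into the free Boolean algebra $\Bool(L)$ over it, and we regard this embedding as an inclusion. Each element of $\Bool(L)$ is a finite join of \emph{patches} $a\wedge\neg c$ with $a,c\in L$. Taking complements, it is also a finite meet of elements $\neg a\vee c$. These facts are constructive; see~\cite{Per57} and~\cite[\S 7.3]{vdS26}. We use the same symbol for a morphism $L\to L'$ and its extension $\Bool(L)\to\Bool(L')$.

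\subsection{Zariski lattices}
The elements of $\Zar(A)$ are the radical ideals
\[
D(a_1,\dots,a_r)=\sqrt{(a_1,\dots,a_r)},
\]
ordered by inclusion. This defines a functor $\Zar\colon\CRing\to\DLat$. The frame of all radical ideals of $A$ is the frame of ideals of $\Zar(A)$, so the results below can equally be phrased for coherent frames.

An inequality $D(a)\leq D(b_1,\dots,b_r)$ is witnessed by a single equation $a^l=\sum c_jb_j$. Consequently $\Zar$ preserves filtered colimits. It is also unchanged when $A$ is divided by its nilradical.

A \emph{support} is a function $s\colon A\to L$ into a distributive lattice with
\[
s(0)=\bot,\quad s(1)=\top,\quad s(ab)=s(a)\wedge s(b),\quad s(a+b)\leq s(a)\vee s(b).
\]
Every support induces a unique morphism $\Zar(A)\to L$ with $D(a)\mapsto s(a)$~\cite{Joy75}, \cite[\S 4.1]{CLQ23}. This morphism is surjective if the values of $s$ generate $L$. It is injective if $s(a)\leq\bigvee_j s(b_j)$ always implies $a\in\sqrt{(b_1,\dots,b_r)}$.

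%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Metric lattices}
\label{sec:metric}
Ultrametrics with values in an ordered set are well established, see for example~\cite{PR96}. We allow distinct points to have distance $\bot$, and we let morphisms change the lattice of values. The spatial intuition is that $S$ is a set of functions on a space, and $\delta(s,t)$ is the open set on which $s$ and $t$ differ.

\begin{definition}
\label{def:metric}
A \emph{metric lattice} $(S,L,\delta)$ consists of a set $S$, a distributive lattice $L$, and a function $\delta\colon S\times S\to L$ such that, for all $s,t,u\in S$:
\begin{enumerate}[label=(M\arabic*)]
\item $\delta(s,s)=\bot$;
\item $\delta(s,t)=\delta(t,s)$;
\item $\delta(s,u)\leq\delta(s,t)\vee\delta(t,u)$;
\item the values of $\delta$ generate $L$ as a bounded lattice.
\end{enumerate}
A \emph{morphism} $(\varphi,\psi)\colon(S,L,\delta)\to(S',L',\delta')$ consists of a function $\varphi\colon S\to S'$ and a lattice morphism $\psi\colon L\to L'$ with $\psi(\delta(s,t))=\delta'(\varphi s,\varphi t)$. We denote the resulting category by $\MLat$, and the functor $(S,L,\delta)\mapsto L$ by $\lat$.
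\end{definition}

\begin{example}
\label{ex:rings}
For a ring $A$, the function $\delta(a,b)=D(a-b)$ defines a metric lattice $\met(A)=(A,\Zar(A),\delta)$. This gives a functor $\met\colon\CRing\to\MLat$ with $\lat\circ\met=\Zar$.
\end{example}

\begin{example}
\label{ex:discrete}
Let $S$ be discrete, and let $\pi\colon S\to L$ be surjective. Add a new point $*$ with $\pi(*)=\bot$, and put
\[
\delta(s,t)=
\begin{cases}
\bot & \text{if } s=t,\\
\pi(s)\vee\pi(t) & \text{if } s\neq t.
\end{cases}
\]
Axiom (M3) is checked by cases, and (M4) holds since $\delta(s,*)=\pi(s)$. Hence $(S\sqcup\{*\},L,\delta)$ is a metric lattice. Given a second such $\pi'\colon S'\to L'$, an \emph{injection} $\varphi\colon S\to S'$ and a lattice morphism $\psi$ with $\pi'\varphi=\psi\pi$ define a morphism of metric lattices.
\end{example}

\begin{example}
\label{ex:coheyting}
A \emph{co-Heyting algebra} is a distributive lattice $L$ with an operation $\smallsetminus$ such that $a\smallsetminus b\leq c$ iff $a\leq b\vee c$. As in~\cite{NL54}, put
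\[
\delta(a,b)=(a\smallsetminus b)\vee(b\smallsetminus a).
\]
From $a\leq b\vee(a\smallsetminus b)\leq c\vee(b\smallsetminus c)\vee(a\smallsetminus b)$ we get (M3), and $\delta(a,\bot)=a$ gives (M4). So $(L,L,\delta)$ is a metric lattice, functorially in lattice morphisms that preserve $\smallsetminus$.
\end{example}

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Rings of arrangements}
\label{sec:arrangements}
This section attaches a ring $R(X)$ to each set $X$ of partitions of $[n]$, and concludes that $\Zar R(X)\cong\Up(X)$. Geometrically, a partition stands for the diagonal of affine $n$-space on which $t_i=t_j$ whenever $i$ and $j$ share a block. An element of $R(X)$ is a rational function on each of these diagonals, subject to a continuity condition. The gluing along valuations is adapted from~\cite{Ers05,Sch26}.

\subsection{Limits}
Fix a discrete field $k$. For a finite-dimensional $k$-vector space $V$, let $K(V)$ be the field of fractions of its symmetric algebra. This is the discrete field of rational functions in a basis of $V$.

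Let $N\subseteq V$ be a subspace. Choose a basis $(u,z)$ of $V$, where $u$ and $z$ are tuples and $z$ is a basis of $N$. For a non-zero polynomial $F$, let $v_N(F)$ be the least total degree in $z$ of a monomial of $F$. This is the order of $F$ with respect to the ideal generated by $N$, so it is independent of the basis. It extends to a valuation $v_N$ on $K(V)$, with $v_N(0)=\infty$.

Since $u$ maps to a basis of $V/N$, each $c\in K(V/N)$ has a \emph{lift} $\tilde c\in K(V)$ that involves only $u$. Lifting is a field embedding, and non-zero lifts have value $0$.

\begin{definition}
We say that $g\in K(V)$ \emph{tends to} $c\in K(V/N)$, written $g\tends c$, if $v_N(g-\tilde c)>0$. For vectors, this is understood in each coordinate.
\end{definition}

A change of basis alters the lift of a polynomial by an element of the ideal generated by $N$. It therefore alters every $\tilde c$ by an element of positive value, and so the relation $\tends$ is independent of the basis.

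\begin{remark}
\label{rem:perfect}
For $k=\mathbb F_p$ there is a \emph{perfect variant}, in which $K(V)$ denotes the perfect closure of the field above. Polynomials then have exponents in $\mathbb N[1/p]$, and finite values lie in $\mathbb Z[1/p]$. The definitions are unchanged, and independence of the basis follows by raising to a power of $p$. Everything in this section and the next holds for both variants with the same proofs. We need the perfect variant only in Section~\ref{sec:flat}.
\end{remark}

\begin{lemma}
\label{lem:limits}
The relation $\tends$ has the following properties.
\begin{enumerate}
\item Every $c\in K(V/N)$ is the limit of some $g\in K(V)$.
\item If $g\tends c$ and $g'\tends c'$, then $g+g'\tends c+c'$ and $gg'\tends cc'$.
\item If $g\tends c$ and $c\neq0$, then $g\neq0$ and $1/g\tends 1/c$.
\item We have $g\tends0$ iff $v_N(g)>0$. If $N=0$, then $g\tends c$ iff $g=c$.
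\end{enumerate}
\end{lemma}
\begin{proof}
The relation $g\tends c$ says that $g$ lies in the valuation ring of $v_N$ and is congruent to $\tilde c$ modulo the maximal ideal. Items (1)--(3) follow because lifting is a field embedding into this ring. For (4), note that $v_0$ is the trivial valuation.
\end{proof}

\begin{lemma}
\label{lem:base change}
Let $V$ and $N'$ be subspaces of $V'$, and put $N=V\cap N'$, so that $K(V)\subseteq K(V')$ and $K(V/N)\subseteq K(V'/N')$.
\begin{enumerate}
\item There is a basis $(u,z,w,z')$ of $V'$ such that $z$, $(u,z)$ and $(z,z')$ are bases of $N$, $V$ and $N'$, respectively.
\item The valuation $v_{N'}$ extends $v_N$. If $g\tends c$ with respect to $N$, then $g\tends c$ with respect to $N'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend a basis $z$ of $N$ to bases $(u,z)$ of $V$ and $(z,z')$ of $N'$. As $V\cap N'=N$, the family $(u,z,z')$ is independent, and we complete it by $w$. In this basis, values and lifts of functions that do not involve $w,z'$ are the same whether computed in $V$ or in $V'$.
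\end{proof}

\subsection{Partitions}
Let $\Pi_n$ be the finite set of partitions of $[n]$. We write $x\leq x'$ if $x'$ refines $x$, so that larger partitions are more generic. For $i,j\in[n]$ define the upper set
\[
d(i,j):=\{x\in\Pi_n : i\text{ and }j\text{ lie in different blocks of }x\}.
\]
The principal upper set of $x$ is the intersection of those $d(i,j)$ that contain $x$. Hence the sets $d(i,j)$ generate $\Up(\Pi_n)$ as a lattice, and they generate all subsets of $\Pi_n$ as a Boolean algebra.

Let $V_x$ be the vector space with the blocks of $x$ as a basis, write $t_i\in V_x$ for the block of $i$, and put $K_x:=K(V_x)$. For $x\leq x'$ there is a surjection $V_{x'}\to V_x$ with $t_i\mapsto t_i$. We denote its kernel by $N_{x',x}$, and the corresponding valuation on $K_{x'}$ by $v_{x',x}$. Thus $g\tends c$ is defined for $g\in K_{x'}$ and $c\in K_x$. Note that $t_i-t_j\in N_{x',x}$ iff $i$ and $j$ share a block of $x$. So distinct partitions $x<x'$ give distinct non-zero subspaces of $V_{x'}$.

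A function $\alpha\colon[n]\to[m]$, injective or not, induces a monotone map $\alpha^*\colon\Pi_m\to\Pi_n$: the elements $i,j$ share a block of $\alpha^*y$ iff $\alpha i,\alpha j$ share a block of $y$. The linear map
\[
V_{\alpha^*y}\longrightarrow V_y;\qquad t_i\longmapsto t_{\alpha i}
\]
sends distinct blocks to distinct blocks, so it is always injective. We use it to regard $K_{\alpha^*y}$ as a subfield of $K_y$. For $y\leq y'$ these injections commute with the surjections above, which gives
\[
N_{\alpha^*y',\alpha^*y}=V_{\alpha^*y'}\cap N_{y',y}.
\]
By Lemma~\ref{lem:base change}, the field inclusions therefore preserve values and limits.

We need a form of the weak approximation theorem~\cite{AW45}. We include the usual argument to show that it is constructive here.

\begin{lemma}
\label{lem:approx}
Let $x_1,\dots,x_q<x$ be distinct, with $q\geq1$, and write $v_i=v_{x,x_i}$. For every $M\in\mathbb N$ there are $e_1,\dots,e_q\in K_x$ such that $\sum_i e_i=1$ and $v_j(e_i)>M$ for all $j\neq i$.
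\end{lemma}
\begin{proof}
Write $N_i=N_{x,x_i}$. First, for $j\neq1$ there is $g$ with $v_1(g)<0<v_j(g)$. If $N_j\not\subseteq N_1$, take $g=a^2/b$ with $a\in N_j\setminus N_1$ and $0\neq b\in N_1$. Otherwise take $g=a/b^2$ with $0\neq a\in N_j$ and $b\in N_1\setminus N_j$.

Next, there is $h$ with $v_1(h)<0$ and $v_j(h)>0$ for all $j\neq1$. Start with $h=1/b$ for some $0\neq b\in N_1$, and treat $j=2,\dots,q$ in turn. With $g$ as above and $l$ large, replace $h$ by $gh^l$ if $v_j(h)\geq0$, and by $gh^l/(1+h^l)$ if $v_j(h)<0$. In both cases the new element has negative value under $v_1$ and positive value under $v_2,\dots,v_j$.

By symmetry we get $h_1,\dots,h_q$ with $v_i(h_i)<0<v_j(h_i)$ for $j\neq i$. For $l\geq 1$ the sum $h_1^l+\dots+h_q^l$ has value $l\,v_j(h_j)$ under $v_j$, so it is non-zero. Put
\[
e_i:=h_i^l/(h_1^l+\dots+h_q^l).
\]
For $j\neq i$ we get $v_j(e_i)=l\,(v_j(h_i)-v_j(h_j))$, which exceeds $M$ for large $l$.
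\end{proof}

\subsection{Sections}
We define sections for families of subspaces, since these are needed in Section~\ref{sec:flat}. Until then only the case $H_x=K_x$ is used.

\begin{definition}
An \emph{arrangement} $(n,X)$ is a subset $X\subseteq\Pi_n$, ordered by refinement. A \emph{morphism} $\alpha\colon(n,X)\to(m,Y)$ is a function $\alpha\colon[n]\to[m]$ with $\alpha^*[Y]\subseteq X$.
\end{definition}

\begin{definition}
A \emph{bundle} $H$ on an arrangement $X$ is a family of subspaces $H_x\subseteq K_x^r$, for $x\in X$ and a fixed $r$, such that for $x\leq x'$ every vector in $H_x$ is the limit of a vector in $H_{x'}$. A \emph{section} of $H$ over $X'\subseteq X$ is a family of vectors $s(x)\in H_x$, for $x\in X'$, such that $s(x')\tends s(x)$ whenever $x\leq x'$ in $X'$.

We denote by $R(X)$ the set of sections over $X$ of the bundle $H_x=K_x$.
\end{definition}

By Lemma~\ref{lem:limits}, $R(X)$ is a subalgebra of $\prod_{x\in X}K_x$, and hence a reduced $k$-algebra. It contains the elements $t_i$. A morphism $\alpha\colon(n,X)\to(m,Y)$ induces a homomorphism
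\[
R(X)\longrightarrow R(Y);\qquad a\longmapsto a\circ\alpha^*,
\]
since the inclusions $K_{\alpha^*y}\subseteq K_y$ preserve limits. It also induces $\Up(X)\to\Up(Y)$, by taking preimages under $\alpha^*$. In this way $R$ and $\Up$ are covariant functors on arrangements.

The next lemma is a finite analogue of Michael's selection theorem~\cite{Mic56}.

\begin{lemma}
\label{lem:extension}
Every section of a bundle over a lower set $X'\subseteq X$ extends to $X$.
\end{lemma}
\begin{proof}
It suffices to extend a section $s$ to one minimal element $x$ of $X\setminus X'$. No element of $X'$ lies above $x$, and the elements $x_1,\dots,x_q$ of $X$ strictly below $x$ all lie in $X'$. If $q=0$, put $s(x)=0$. Otherwise choose $\xi_i\in H_x$ with $\xi_i\tends s(x_i)$, and put $s(x):=\sum_i e_i\xi_i$ with $e_i$ from Lemma~\ref{lem:approx}. For large $M$, all entries of
\[
s(x)-\xi_j=\sum_{i\neq j}e_i(\xi_i-\xi_j)
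\]
have positive value under $v_{x,x_j}$. Hence $s(x)\tends s(x_j)$ for every $j$.
\end{proof}

For $a\in R(X)$ define $\supp(a):=\{x\in X: a(x)\neq0\}$. This is an upper set by Lemma~\ref{lem:limits}(3), and $\supp\colon R(X)\to\Up(X)$ is a support.

\begin{proposition}
\label{prop:finite}
The support $\supp$ induces an isomorphism $\Zar R(X)\cong\Up(X)$, natural in the arrangement $X$.
\end{proposition}
\begin{proof}
Naturality holds since field embeddings are injective. Surjectivity holds since the sets $\supp(t_i-t_j)=d(i,j)\cap X$ generate $\Up(X)$.

For injectivity, suppose $\supp(a)\subseteq\bigcup_j\supp(b_j)$, and let $I=(b_1,\dots,b_r)$. We show $a\in\sqrt I$ by induction on the size of $X$. If $X$ is empty then $R(X)=0$. Otherwise let $x\in X$ be maximal. Apply the induction hypothesis to the lower set $X\setminus\{x\}$, and extend the coefficients by Lemma~\ref{lem:extension}. This gives an equation
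\[
a^l=\sum_j c_jb_j+h
\]
in $R(X)$, where $h$ vanishes outside $x$. If $a(x)=0$, then $ah=0$ and so $a^{l+1}\in I$.

If $a(x)\neq0$, then $b_j(x)\neq0$ for some $j$. For every $x'<x$ in $X$ we have $h(x')=0$, and hence $v_{x,x'}(h(x))>0$. For large $m\geq 1$ the element $h(x)^m/b_j(x)$ also has positive value under each of these finitely many valuations. Since $x$ is maximal, its extension by zero is an element $c\in R(X)$, and $h^m=cb_j$. Thus $h\in\sqrt I$, and so $a\in\sqrt I$.
\end{proof}

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{From metric lattices to rings}
\label{sec:functor}
We now present a metric lattice as a filtered colimit of arrangements, and take the corresponding colimit of rings. Fix a metric lattice $(S,L,\delta)$.

\subsection{Charts}
Spatially, $n$ functions on a space determine a partition of $[n]$ at each point, according to which of them agree there. Every set of partitions then has a constructible preimage. The following lemma is the point-free version of this.

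\begin{lemma}
\label{lem:sem}
For each $\sigma\colon[n]\to S$ there is a unique Boolean morphism $\sem{-}_\sigma$ from the subsets of $\Pi_n$ to $\Bool(L)$ with $\sem{d(i,j)}_\sigma=\delta(\sigma i,\sigma j)$. It maps upper sets into $L$. For $\alpha\colon[n]\to[m]$, $\tau\colon[m]\to S$, and any morphism $(\varphi,\psi)$ out of $(S,L,\delta)$, we have
\[
\sem{(\alpha^*)^{-1}Z}_\tau=\sem{Z}_{\tau\alpha}
\qquad\text{and}\qquad
\psi\sem{Z}_\sigma=\sem{Z}_{\varphi\sigma}.
\]
\end{lemma}
\begin{proof}
For each relation $E\subseteq[n]\times[n]$ consider the patch
\[
p_E:=\bigwedge_{(i,j)\notin E}\delta(\sigma i,\sigma j)\ \wedge\ \neg\bigvee_{(i,j)\in E}\delta(\sigma i,\sigma j).
\]
These patches are pairwise disjoint with join $\top$, and $\delta(\sigma i,\sigma j)$ is the join of those with $(i,j)\notin E$. If $E$ fails to be reflexive, symmetric or transitive, then $p_E=\bot$ by (M1), (M2) or (M3), respectively. Identifying partitions with equivalence relations, the formula $\sem{Z}_\sigma:=\bigvee_{x\in Z}p_x$ thus defines a morphism as required.

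The sets $d(i,j)$ generate the upper sets as a lattice, so upper sets are mapped into $L$. They generate all subsets as a Boolean algebra, which gives uniqueness. For the same reason it suffices to check the two equations for $Z=d(i,j)$, where they hold by definition.
\end{proof}

\begin{definition}
A \emph{chart} $(n,X,\sigma)$ consists of an arrangement $(n,X)$ and a function $\sigma\colon[n]\to S$ with $\sem{X}_\sigma=\top$. A \emph{morphism} $(n,X,\sigma)\to(m,Y,\tau)$ of charts is a morphism $\alpha$ of arrangements with $\tau\alpha=\sigma$.
\end{definition}

We often denote a chart by $X$ alone and drop the subscript $\sigma$. On the subsets of a chart $X$, the map $\sem{-}$ is again a Boolean morphism. Every upper set of $X$ is the trace of an upper set of $\Pi_n$, so we get a lattice morphism $\Up(X)\to L$. By Lemma~\ref{lem:sem} these are compatible with morphisms of charts.

If $Z\subseteq X$ and $\sem{Z}=\bot$, then $X\setminus Z$ is a chart, and the identity of $[n]$ is a morphism $X\to X\setminus Z$. We call this \emph{deleting} $Z$.

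\begin{lemma}
\label{lem:charts}
The category of charts is small and filtered, and the canonical map $\colim_X\Up(X)\to L$ is an isomorphism.
\end{lemma}
\begin{proof}
Charts form a set, and $(n,\Pi_n,\sigma)$ is a chart for every $\sigma$, including the empty one. Given charts $(n,X,\sigma)$ and $(m,Y,\tau)$, concatenate $\sigma$ and $\tau$, and take all partitions of $[n+m]$ whose two restrictions lie in $X$ and $Y$. By Lemma~\ref{lem:sem} this set has value $\sem{X}\wedge\sem{Y}=\top$. So it is a chart, and it receives morphisms from both.

Now take parallel morphisms $\alpha,\beta\colon(n,X,\sigma)\to(m,Y,\tau)$. Let $\gamma\colon[m]\to[l]$ be their coequaliser in finite sets. Since $\tau\alpha=\tau\beta$, we can write $\tau=\tau'\gamma$. Then $(l,(\gamma^*)^{-1}Y,\tau')$ is a chart by Lemma~\ref{lem:sem}, and $\gamma$ is a morphism into it with $\gamma\alpha=\gamma\beta$. Hence the category is filtered.

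The image of the colimit is a sublattice of $L$ that contains every $\delta(s,t)$, so it is all of $L$ by (M4). If $U,U'\in\Up(X)$ satisfy $\sem{U}=\sem{U'}$, then we can delete their symmetric difference, after which they are equal. This proves injectivity.
\end{proof}

Note that the proof never decides whether $\sigma i=\sigma j$, or whether $\sem{Z}=\bot$. When such an equation holds, it contributes a morphism to the category of charts.

\subsection{The functor}
Define
\[
\ring(S,L,\delta):=\colim_X R(X),
\]
where $X$ ranges over the charts. A filtered colimit of algebras is a quotient of their disjoint union, so its formation involves no choices.

\begin{theorem}
\label{thm:functor}
For every discrete field $k$, this defines a functor $\ring$ from $\MLat$ to reduced $k$-algebras, with a natural isomorphism $\Zar\circ\,\ring\cong\lat$.
\end{theorem}
\begin{proof}
Filtered colimits of reduced algebras are reduced. By Lemma~\ref{lem:sem}, a morphism $(\varphi,\psi)$ sends each chart $(n,X,\sigma)$ of its domain to a chart $(n,X,\varphi\sigma)$ of its codomain. This is a functor between the categories of charts that leaves the arrangements unchanged. It therefore induces a homomorphism between the colimits, compatibly with identities and composition. Lastly:
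\begin{align*}
\Zar(\ring(S,L,\delta))
&\cong\colim_X\Zar R(X) &&(\text{the colimit is filtered})\\
&\cong\colim_X\Up(X) &&(\text{Proposition~\ref{prop:finite}})\\
&\cong L. &&(\text{Lemma~\ref{lem:charts}})
\end{align*}
For $a\in R(X)$ this isomorphism sends $D(a)$ to $\sem{\supp(a)}_\sigma$. It is natural because $\psi\sem{Z}_\sigma=\sem{Z}_{\varphi\sigma}$.
\end{proof}

\begin{theorem}
\label{thm:characterisation}
A distributive lattice $L$ is isomorphic to the Zariski lattice of a ring iff it is part of a metric lattice $(S,L,\delta)$. More generally, for any discrete field $k$ and any functor $F\colon\mathbf C\to\DLat$, the following are equivalent:
\begin{enumerate}
\item $F\cong\Zar\circ\,G$ for a functor $G\colon\mathbf C\to\CRing$;
\item $F\cong\lat\circ G$ for a functor $G\colon\mathbf C\to\MLat$;
\item $F\cong\Zar\circ\,G$ for a functor $G$ from $\mathbf C$ to reduced $k$-algebras.
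\end{enumerate}
\end{theorem}
\begin{proof}
Composing with $\met$ gives $(1)\Rightarrow(2)$, composing with $\ring$ gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is trivial. The first claim is the case where $\mathbf C$ is the terminal category.
\end{proof}

\begin{corollary}
\label{cor:positive}
Every discretely covered distributive lattice is a Zariski lattice. So is every co-Heyting algebra, functorially in co-Heyting morphisms.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:characterisation} to Examples~\ref{ex:discrete} and~\ref{ex:coheyting}.
\end{proof}

\begin{remark}
Discrete lattices and countably generated lattices are discretely covered. Under excluded middle every set is discrete, and we recover Banaschewski's theorem. Taking $S=L$ in Example~\ref{ex:discrete} then also recovers Hochster's functoriality for injective lattice morphisms, which are dual to surjective spectral maps.
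\end{remark}

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{The strength of Hochster's theorem}
\label{sec:strength}
We now show that the hypothesis of Corollary~\ref{cor:positive} cannot simply be dropped. The reason is that a reduced ring can decide equality as soon as its Zariski lattice can decide emptiness.

\begin{lemma}
\label{lem:bottom}
Let $L$ be a distributive lattice in which $a=\bot$ is decidable for all $a$. Then $L$ is a Zariski lattice iff it is discretely covered.
\end{lemma}
\begin{proof}
One direction is Corollary~\ref{cor:positive}. Conversely, let $L\cong\Zar(A)$, where we may assume that $A$ is reduced. Then $a=b$ iff $D(a-b)=\bot$, so $A$ is discrete. Hence so is the set of finite lists over $A$, and $D$ maps this set onto $L$.
\end{proof}

\begin{theorem}
\label{thm:strength}
The following are equivalent:
\begin{enumerate}
\item every distributive lattice is a Zariski lattice;
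\item every Heyting algebra is a Zariski lattice;
\item every set is discretely covered.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial, and $(3)\Rightarrow(1)$ is Corollary~\ref{cor:positive}. Assume (2), and let $I$ be a set. Form $L:=\{\bot\}\sqcup\mathcal P(I)$ by adjoining a new least element to the full powerset. This is a Heyting algebra: extend the implication of $\mathcal P(I)$ by setting $\bot\to a=\top$ for $a\in L$ and $U\to\bot=\bot$ for $U\in\mathcal P(I)$. Equality with $\bot$ is decidable, so Lemma~\ref{lem:bottom} gives a surjection $\pi\colon S\to L$ with $S$ discrete. The elements $s\in S$ with $\pi(s)=\{i\}$ for some $i\in I$ form a discrete set, and $s\mapsto i$ maps it onto $I$.
\end{proof}

For the rest of this section we consider Grothendieck toposes over a classical base. An object is discrete in the internal logic when it is \emph{decidable}, meaning that its diagonal is complemented. A topos is \emph{locally decidable} if every object is a quotient of a decidable one. Every topos of sheaves on a locale has this property~\cite{Joh83}.

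\begin{corollary}
\label{cor:topos}
A Grothendieck topos $\mathcal E$ is locally decidable iff every distributive lattice in $\mathcal E$ is the Zariski lattice of a ring in $\mathcal E$. In particular, every sheaf of distributive lattices on a locale is the Zariski lattice of a sheaf of rings.
\end{corollary}
\begin{proof}
The proofs above construct a ring from a discrete cover of a lattice, and a discrete cover of $I$ from a ring realising $\{\bot\}\sqcup\mathcal P(I)$. Both constructions are explicit, so they can be applied to objects of $\mathcal E$.
\end{proof}

So (H) does not imply excluded middle. The next example shows that (H) is not provable either. It is a topos-theoretic form of Hochster's observation that injectivity of maps between residue fields obstructs functoriality~\cite{Hoc69}.

\begin{counterexample}
\label{cex:omega}
Consider the topos of sets equipped with an idempotent endomap $e$. Its lattice $\Omega$ of truth values is the chain $\bot<m<\top$, where $e$ fixes $\bot$ and $\top$, and $e(m)=\top$. On a decidable object $e$ is injective, and hence is the identity. The same is then true on every quotient, so $\Omega$ is not discretely covered. But the subobject $\{\bot\}$ is complemented. By Lemma~\ref{lem:bottom}, no ring in this topos has Zariski lattice $\Omega$.

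Nor does such a ring exist locally, since every non-empty object has a fixed point of $e$, and so a global element. As IZF can be interpreted in any Grothendieck topos~\cite{Fou80}, it does not prove that the powerset of a singleton is a Zariski lattice.
\end{counterexample}

Applied to functor categories, Corollary~\ref{cor:topos} determines the shapes of diagram on which $\Spec$ can always be inverted.

\begin{corollary}[classical]
\label{cor:shapes}
Let $\mathbf C$ be a small category. Every diagram of spectral spaces and spectral maps of shape $\mathbf C$ is isomorphic to one that underlies a diagram of affine schemes iff every arrow of $\mathbf C$ is an epimorphism in $\mathbf C$.
\end{corollary}
\begin{proof}
Put $\mathbf D=\mathbf C^{\mathrm{op}}$. By Stone duality the diagrams in question are the distributive lattices in $[\mathbf D,\mathbf{Set}]$. There $\Zar$ is computed objectwise, since it is built from finite limits, lists, images and quotients. So we must decide when this topos is locally decidable. Its decidable objects are the functors that send all arrows to injections.

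If all arrows of $\mathbf D$ are monic, then coproducts of representables are decidable, and every functor is a quotient of one. Conversely, a representable that is a quotient of a decidable object is a retract of it, and so is decidable. If this holds for all representables, then all arrows of $\mathbf D$ are monic.
\end{proof}

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Flat homomorphisms}
\label{sec:flat}
In this section we take $k=\mathbb F_p$ and use the perfect variant from Remark~\ref{rem:perfect}. The goal is Theorem~\ref{thm:flat}, which says that $\ring$ turns going-down into flatness.

As usual in constructive algebra, flatness is defined by the equational criterion. That is, $A\to B$ is \emph{flat} if, whenever $a\in A^r$ and $b\in B^r$ satisfy $a\cdot b=0$, we can write $b=\sum_j c_js_j$ with $c_j\in B$, $s_j\in A^r$ and $a\cdot s_j=0$.

\begin{definition}
A morphism $\psi\colon L\to L'$ of distributive lattices is \emph{going-down} if for all $a,c\in L$ and $b\in L'$:
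\[
\psi(a)\wedge b\leq\psi(c)
\quad\implies\quad
\exists d\in L:\ b\leq\psi(d)\ \text{ and }\ a\wedge d\leq c.
\]
\end{definition}

This formulation is due to Coquand and Lombardi~\cite{CL17}. Classically, it holds iff generisations lift along the dual spectral map~\cite[Theorem~2.4.2]{LM23}. Constructively, if $A\to B$ is flat then $\Zar(A)\to\Zar(B)$ is going-down~\cite[\S XIII.9]{LQ15}.

Our strategy for the converse is as follows. Given a relation $a\cdot b=0$, we collect the values of $b$ along each fibre into a subspace over the base. Going-down ensures that these subspaces fit into a bundle, and the vectors $s_j$ will be sections of it.

\subsection{Linear algebra over arrangements}
Fix a morphism $\alpha\colon(n,X)\to(m,Y)$ of arrangements, and write $f:=\alpha^*\colon Y\to X$. For a subspace $W\subseteq K_{f(y)}^r$, we denote its span in $K_y^r$ by $K_yW$.

\begin{lemma}
\label{lem:projection}
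For every subspace $W\subseteq K_x^r$ there is a matrix $P$ over $K_x$ that projects $K_x^r$ onto $W$, and whose entries have non-negative value under $v_{x,x'}$ for all $x'\leq x$.
\end{lemma}
\begin{proof}
First consider a single valuation. Apply Gauss--Jordan elimination to generators of $W$, always dividing the current non-zero vector by an entry of least value. This gives a basis $\xi_1,\dots,\xi_d$ with entries of non-negative value, and indices $i_1,\dots,i_d$ such that $\xi_j$ has entry $1$ at $i_j$ and entry $0$ at the other $i_l$. Then $\eta\mapsto\sum_j\eta_{i_j}\xi_j$ is a suitable projection.

The trivial valuation $v_{x,x}$ imposes no condition, so we are done if $x$ is least. Otherwise let $x_1,\dots,x_q$ be the partitions strictly below $x$, take such a projection $P_i$ for each $v_{x,x_i}$, and put $P:=\sum_i e_iP_i$ with $e_i$ from Lemma~\ref{lem:approx}. This projects onto $W$, since $\sum_i e_i=1$. For large $M$, the expression $P=P_j+\sum_{i\neq j}e_i(P_i-P_j)$ shows that its entries have non-negative value under $v_{x,x_j}$.
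\end{proof}

\begin{lemma}
\label{lem:spans}
Let $b\in R(Y)^r$. There are subspaces $W_y\subseteq K_{f(y)}^r$, for $y\in Y$, such that:
\begin{enumerate}
\item $b(y)\in K_yW_y$;
\item for $\lambda\in K_{f(y)}^r$, we have $\lambda\cdot b(y)=0$ iff $\lambda\cdot W_y=0$;
\item if $y\leq y'$, then every vector in $W_y$ is the limit of a vector in $W_{y'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ be a tuple completing a basis of $V_{f(y)}$ to one of $V_y$. Clearing denominators, we find a non-zero polynomial $G$ in $w$ over $K_{f(y)}$ with
\[
G\,b(y)=\sum_\mu w^\mu\xi_\mu,\qquad \xi_\mu\in K_{f(y)}^r,
\]
where the $w^\mu$ are finitely many distinct monomials. Let $W_y$ be the span of the $\xi_\mu$. Then (1) is clear, and (2) holds since the monomials are linearly independent over $K_{f(y)}$. By (2), the space $W_y$ does not depend on $w$ or $G$.

For (3), put $x=f(y)$ and $x'=f(y')$, and write $v=v_{y',y}$. Apply Lemma~\ref{lem:base change} to $V_{x'}$ and $N_{y',y}$ to get a basis $(u,z,w,z')$ of $V_{y'}$. Identify $K_x$ and $K_y$ with their lifts. Then $K_x$, $K_{x'}$ and $K_y$ are the subfields of $K_{y'}$ of functions in $u$, in $(u,z)$ and in $(u,w)$, respectively. Compute $G$ and $\xi_\mu$ using this $w$. Since $b(y')\tends b(y)$ and $v(G)=0$, all entries of
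\[
G\,b(y')-\sum_\mu w^\mu\xi_\mu
\]
have positive value. Let $P$ be the projection onto $W_{y'}$ from Lemma~\ref{lem:projection}. Its entries have non-negative value, as $v$ extends $v_{x',x}$, and $(1-P)b(y')=0$ by (1). Applying $1-P$, we see that all entries of $\sum_\mu w^\mu(1-P)\xi_\mu$ have positive value.

For $g_\mu\in K_{x'}$ we have $v(\sum_\mu g_\mu w^\mu)=\min_\mu v(g_\mu)$, because after clearing denominators the terms for different $\mu$ share no monomial. Hence each $(1-P)\xi_\mu$ has entries of positive value. This says that $P\xi_\mu\in W_{y'}$ tends to $\xi_\mu$. Linear combinations of the $\xi_\mu$ are then limits too, by Lemma~\ref{lem:limits}(1,2).
\end{proof}

The next lemma is the only place where perfectness is used. We factor a function that tends to zero into two such functions, in the manner of Cohen's factorisation theorem~\cite{Coh59}.

\begin{lemma}
\label{lem:decomposition}
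Let $H$ be a bundle on $X$, and let $b\in R(Y)^r$ satisfy $b(y)\in K_yH_{f(y)}$ for all $y\in Y$. Then $b=\sum_j c_js_j$ for finitely many $c_j\in R(Y)$ and sections $s_j$ of $H$ over $X$.
\end{lemma}
\begin{proof}
Suppose that $b$ vanishes on $f^{-1}(X')$ for a lower set $X'\subseteq X$, as it does for $X'=\varnothing$. We use induction on the size of $X\setminus X'$. If $X'=X$ then $b=0$. Otherwise let $x$ be minimal in $X\setminus X'$, so that $X'':=X'\cup\{x\}$ is a lower set. Let $P$ be the projection onto $H_x$ from Lemma~\ref{lem:projection}, with columns $P_1,\dots,P_r$.

Let $\Delta\in K_x$ be the product of all $t_i-t_j$ with $i,j$ in different blocks of $x$. It is non-zero, and $v_{x,x'}(\Delta)>0$ for all $x'<x$. Now consider the finitely many pairs $y'\leq y$ in $Y$ with $f(y')<f(y)=x$. For these $b(y')=0$, so $v_{y,y'}(b_j(y))>0$ for all $j$. Taking $l$ large, the element $\varepsilon:=\Delta^{1/p^l}$ therefore satisfies
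\[
v_{y,y'}(b_j(y)/\varepsilon)>0
\]
for all such pairs and all $j$, while still $v_{x,x'}(\varepsilon)>0$ for all $x'<x$.

Define $s_j$ to be zero on $X'$ and $c_j$ to be zero on $f^{-1}(X')$, and put
\[
s_j(x):=\varepsilon P_j,
\qquad
c_j(y):=b_j(y)/\varepsilon\quad\text{for } y\in f^{-1}(x).
\]
Then $s_j$ is a section of $H$ over $X''$, since $\varepsilon P_j\tends0$ at every $x'<x$. Also $c_j$ is a section over the lower set $f^{-1}(X'')$. For the pairs considered above this holds by the choice of $\varepsilon$. For pairs inside $f^{-1}(x)$ it holds because $1/\varepsilon\tends1/\varepsilon$, by Lemmas~\ref{lem:limits}(4) and~\ref{lem:base change}.

Extend all $s_j$ to $X$ and all $c_j$ to $Y$ by Lemma~\ref{lem:extension}. For $y\in f^{-1}(x)$ we get
\[
\sum_j c_j(y)s_j(x)=P\,b(y)=b(y).
\]
So $b-\sum_j c_js_j$ vanishes on $f^{-1}(X'')$. Its value at any $y$ still lies in $K_yH_{f(y)}$, and the induction hypothesis applies to it.
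\end{proof}

\subsection{Going-down in charts}
Fix a morphism $(\varphi,\psi)\colon(S,L,\delta)\to(S',L',\delta')$. A \emph{chart of $(\varphi,\psi)$} consists of a chart $(n,X,\sigma)$ of the domain, a chart $(m,Y,\tau)$ of the codomain, and a morphism $\alpha\colon(n,X,\varphi\sigma)\to(m,Y,\tau)$. We denote it by $f=\alpha^*\colon Y\to X$. By Lemma~\ref{lem:sem},
\[
\sem{f^{-1}Z}=\psi\sem{Z}\qquad\text{for all }Z\subseteq X.
\]
A \emph{refinement} of $f$ is a second such chart $f_1\colon Y_1\to X_1$, with morphisms of charts from $X$ to $X_1$ and from $Y$ to $Y_1$, such that the square of functions between the index sets commutes. On partitions we then get a commutative square
\[
\begin{tikzcd}
Y_1 \arrow[r,"h"] \arrow[d,"f_1"'] & Y \arrow[d,"f"]\\
X_1 \arrow[r,"g"] & X,
\end{tikzcd}
\]
and the corresponding squares of field inclusions commute as well.

Even if $\psi$ is going-down, the finite map $f$ need not lift generisations. After a refinement, however, we can enclose the images of the fibres in sets that do.

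\begin{lemma}
\label{lem:refinement}
If $\psi$ is going-down, then every chart $f$ of $(\varphi,\psi)$ has a refinement with subsets $\Phi(x)\subseteq f^{-1}(g(x))$, for $x\in X_1$, such that:
\begin{enumerate}
\item $h(y_1)\in\Phi(f_1(y_1))$ for all $y_1\in Y_1$;
\item if $x\leq x'$ in $X_1$ and $y\in\Phi(x)$, then there is $y'\in\Phi(x')$ with $y\leq y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
First observe that going-down gives the following, for $b\in L'$ and $\beta\in\Bool(L)$:
\[
\tag{$\star$}
b\leq\psi(\beta)\quad\implies\quad\exists d\in L:\ b\leq\psi(d)\ \text{ and }\ d\leq\beta.
\]
For $\beta=\neg a\vee c$ this is the definition. A general $\beta$ is a finite meet of such elements, and we take the meet of the corresponding $d$.

For $y\in Y$ put $b_y:=\sem{\{y'\in Y:y'\geq y\}}\in L'$. By downward induction on $y$ we choose $d_y\in L$ with
\[
b_y\leq\psi(d_y)
\qquad\text{and}\qquad
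d_y\leq\beta_y:=\sem{\{f(y)\}}\vee\bigvee_{y'>y}d_{y'}.
\]
This is possible by $(\star)$, since $\sem{\{y\}}\leq\psi\sem{\{f(y)\}}$ gives
\[
b_y=\sem{\{y\}}\vee\bigvee_{y'>y}b_{y'}\leq\psi(\beta_y).
\]

By Lemma~\ref{lem:charts} there is a chart $X_1$, receiving a morphism from $X$, with upper sets $U_y\subseteq X_1$ such that $\sem{U_y}=d_y$. Since $d_y\leq\beta_y$, after deleting finitely many sets of value $\bot$ we may assume that for all $y\in Y$:
\[
\tag{$\star\star$}
U_y\subseteq g^{-1}(f(y))\cup\bigcup_{y'>y}U_{y'}.
\]
The charts of the codomain are filtered, so some chart $Y_1$ completes the square. The set $h^{-1}(y)\setminus f_1^{-1}(U_y)$ has value $\sem{\{y\}}\wedge\neg\psi(d_y)=\bot$. We delete it from $Y_1$ for each $y$, so that $f_1(y_1)\in U_{h(y_1)}$ for all $y_1\in Y_1$. Then (1) holds for
\[
\Phi(x):=\{y\in Y: x\in U_y\text{ and }f(y)=g(x)\}.
\]
For (2), we have $x'\in U_y$ since $U_y$ is an upper set. Choose $y'\geq y$ maximal with $x'\in U_{y'}$. Then $(\star\star)$ forces $g(x')=f(y')$, so $y'\in\Phi(x')$.
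\end{proof}

\subsection{The flatness theorem}

\begin{theorem}
\label{thm:flat}
In the perfect variant, $\ring(\varphi,\psi)$ is flat iff $\psi$ is going-down.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:functor}, the homomorphism induces $\psi$ on Zariski lattices, so flatness implies going-down. Conversely, assume that $\psi$ is going-down, and take a relation $a\cdot b=0$. Both rings are filtered colimits, so there is a chart $f\colon Y\to X$ of $(\varphi,\psi)$ with representatives $a\in R(X)^r$ and $b\in R(Y)^r$ such that $a\cdot b=0$ in $R(Y)$.

Take the spaces $W_y$ from Lemma~\ref{lem:spans}, and a refinement with sets $\Phi(x)$ from Lemma~\ref{lem:refinement}. For $x\in X_1$ and $y\in\Phi(x)$ we have $W_y\subseteq K_{g(x)}^r\subseteq K_x^r$, so we may define
\[
H_x:=\sum_{y\in\Phi(x)}K_xW_y.
\]
We claim that $H$ is a bundle on $X_1$. Let $x\leq x'$ and $y\in\Phi(x)$, and choose $y'\in\Phi(x')$ above $y$. By Lemma~\ref{lem:spans}(3), every vector in $W_y$ is the limit of a vector in $W_{y'}\subseteq H_{x'}$. This limit is preserved by the inclusions into $K_{x'}$ and $K_x$. Taking linear combinations by Lemma~\ref{lem:limits}(1,2) proves the claim.

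By Lemma~\ref{lem:spans}(2), the vector $a(g(x))$ annihilates $H_x$. Hence the image of $a$ in $R(X_1)^r$ annihilates every section of $H$. By Lemmas~\ref{lem:spans}(1) and~\ref{lem:refinement}(1), for $y_1\in Y_1$ we have
\[
b(h(y_1))\in K_{y_1}W_{h(y_1)}\subseteq K_{y_1}H_{f_1(y_1)}.
\]
Lemma~\ref{lem:decomposition}, applied to $f_1$, now gives $b=\sum_j c_js_j$ in $R(Y_1)^r$, with $c_j\in R(Y_1)$, $s_j\in R(X_1)^r$ and $a\cdot s_j=0$. These equations persist in the colimits, which proves flatness.
\end{proof}

\begin{corollary}
There is a functor $T\colon\CRing\to\CRing$, with a natural isomorphism $\Zar\circ\,T\cong\Zar$, that sends every going-down homomorphism to a flat one.
\end{corollary}
\begin{proof}
Take $T=\ring\circ\met$.
\end{proof}

\begin{corollary}
\label{cor:flat lattices}
A morphism $\psi\colon L\to L'$ of discretely covered distributive lattices is isomorphic to $\Zar$ of a flat homomorphism iff it is going-down.
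\end{corollary}
\begin{proof}
Necessity was recalled above. For sufficiency, take surjections $\pi\colon S\to L$ and $\pi'\colon S'\to L'$ from discrete sets. Cover $L'$ by $S\sqcup S'$, using $\psi\pi$ and $\pi'$. By Example~\ref{ex:discrete}, the inclusion $S\to S\sqcup S'$ and $\psi$ give a morphism of metric lattices. Now apply Theorems~\ref{thm:functor} and~\ref{thm:flat}.
\end{proof}

Classically every lattice is discrete, and Stone duality gives the following.

\begin{corollary}[classical]
\label{cor:flat classical}
A spectral map between spectral spaces is isomorphic to the spectrum of a flat ring homomorphism iff it satisfies going-down.
\end{corollary}

One might expect going-up and incomparability to characterise the spectra of integral homomorphisms in the same way. They do not, even in dimension one.

\begin{counterexample}[classical]
\label{cex:integral}
Let $Y=\{y_0,y_1,\dots,y_\infty,m_0,m_1\}$. Give $Y$ the compact Hausdorff topology in which $y_n$ converges to $y_\infty$ and all other points are isolated. Order it by $m_0,m_1<y_\infty$, and by $m_i<y_n$ for finite $n\equiv i \pmod 2$. Clopen upper sets determine this order, so the open upper sets make $Y$ a spectral space whose patch topology is the given one.

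Map $Y$ onto the Sierpi\'nski space by sending $m_0,m_1$ to the closed point and everything else to the generic point. This spectral map satisfies going-up, going-down and incomparability. Suppose it is the spectrum of an integral homomorphism $A\to B$. Choose $b\in m_0$ with $b-1\in m_1$, and let $C\subseteq B$ be the $A$-subalgebra generated by $b$. It is finite over $A$, so it has finitely many primes over the generic point.

Since $\Spec B\to\Spec C$ is continuous for the patch topologies, we get $y_n\cap C=y_\infty\cap C$ for large finite $n$. This prime is contained in the two distinct primes $m_0\cap C$ and $m_1\cap C$. By going-up for $C\subseteq B$, the prime $y_n$ is contained in two distinct primes of $B$ over the closed point. This contradicts the definition of the order.
\end{counterexample}

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Conclusion}
\label{sec:conclusion}
Sections~\ref{sec:arrangements} and~\ref{sec:functor} show that a distributive lattice, or a diagram of them, comes from rings exactly when it carries a generating ultrametric. Classically a single lattice always carries one, and this is Hochster's theorem. By Section~\ref{sec:strength}, asking the same constructively amounts to asking that every set be discretely covered. Section~\ref{sec:flat} adds that the rings can be chosen so that all going-down morphisms in the diagram become flat at once.

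\subsection{Discussion}
Some questions are left open.
\begin{enumerate}
\item Theorem~\ref{thm:functor} holds over every discrete field, but Theorem~\ref{thm:flat} uses the canonical $p$-th roots of a perfect field. Is there a functor from $\MLat$ to $\mathbb Q$-algebras with both properties?

\item Counterexample~\ref{cex:integral} shows that, for an integral homomorphism, the closures of points cannot vary arbitrarily within a fibre. Is there an intrinsic topological description of the spectra of integral homomorphisms?

\item In a topos that is not locally decidable, Theorem~\ref{thm:characterisation} still applies to individual lattices. It would be useful to know which familiar lattices, beyond co-Heyting algebras, carry a canonical generating ultrametric.
\end{enumerate}

\end{document}
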